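\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\betti}{\beta_{(2)}}
\newcommand{\Hred}{\underline{H}}
\newcommand{\HX}{\underline{H}X_{(2)}}
\newcommand{\CX}{CX_{(2)}}
\newcommand{\Lloc}{L^2_{loc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[A short proof of coarse invariance]{A short proof of the coarse invariance of vanishing of $\ell^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sauer and Schr\"odl showed that coarsely equivalent unimodular locally compact second countable groups have vanishing $\ell^2$-Betti numbers in the same degrees. We prove this directly from the definitions. Since only reduced cohomology is involved, the chain homotopies of earlier proofs can be replaced by two limits. These move the question to a net in the group, and between suitable nets a coarse equivalence is a bijection.
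\end{abstract}

\maketitle

\section{Introduction}

Gromov~\cite[Chapter~8]{gromov} observed that the large-scale geometry of a group decides which of its $\ell^2$-Betti numbers are zero, and Pansu~\cite{pansu} proved this for discrete groups of type $F_\infty$. Once Petersen~\cite{petersen} had defined $\ell^2$-Betti numbers for all unimodular locally compact second countable (\textbf{lcsc}) groups, Sauer and Schr\"odl~\cite{ss} established the general statement. The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}\label{thm: main}
If two unimodular lcsc groups $G$ and $H$ are coarsely equivalent, then for every $n\ge 0$
\[\betti^n(G)=0\iff\betti^n(H)=0.\]
\end{thm}

Here each group carries a left-invariant metric that induces its topology and has compact closed balls. Such a metric exists by~\cite{struble}, and the choice does not affect the coarse equivalence class~\cite[Chapter~4]{cdh}.

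The equation $\betti^n(G)=0$ says that every $n$-cocycle with values in $L^2(G)$ is a limit of coboundaries. To test this, one may replace a cocycle by cocycles that approximate it, and we do so twice. First, an approximate identity lets us pass between continuous and measurable cochains. Second, we cut $G$ into cells around the points of a net. Averaging a cocycle over a \emph{single} cell changes it by the coboundary of a cone. Treating the cells one after another, we obtain in the limit a cocycle on the net. The coarse equivalence enters only at the very end, where it relabels the points of the net.

\subsubsection*{Earlier proofs}
For discrete groups, Theorem~\ref{thm: main} is due to Mimura, Ozawa, Sako and Suzuki~\cite[Corollary~6.3]{moss}, and Li~\cite{li} found another proof. The general proof in~\cite{ss} rests on two homotopy equivalences. One is Blanc's theorem~\cite{blanc} that locally square-integrable cochains compute continuous cohomology. The other follows Pansu: the coarse equivalence and its inverse are made measurable, cochains are pulled back along them by averaging kernels, and a prism operator joins the composite to the identity. Bourdon and R\'emy~\cite{br} use the same two equivalences for $L^p$-cohomology, and Kopylov and Sequeira~\cite{ks} adapt them to Orlicz cohomology. We need neither equivalence, and the proof quotes no theorem on continuous cohomology or dimension theory. The cited arguments do give more than Theorem~\ref{thm: main}, namely isomorphisms of non-reduced cohomology, which we do not recover.

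Several ingredients are borrowed. Lemma~\ref{lem: reduced} is Petersen's~\cite[Proposition~3.8]{petersen}, and our proof is a variant of the argument behind Sauer's local criterion~\cite{sauer}. The coarse complex goes back to Pansu and to Elek~\cite{elek}, who builds on work of Roe. We use it, together with the substitution~\eqref{eq: hat}, as in~\cite{ss,br}. The smoothing operators are Blanc's, averaging of cochains is Pansu's idea, and discretisation by nets is classical~\cite{kanai}. The contribution of this note is to replace the homotopies by limits, above all through the cell-by-cell argument of Section~\ref{sec: invariance}, which we have not seen elsewhere.

\subsubsection*{Structure of the paper}
Section~\ref{sec: continuous} contains the definitions and the reduction to reduced cohomology. Section~\ref{sec: coarse} passes from continuous to coarse cochains. Section~\ref{sec: invariance} passes from the group to a net and proves Theorem~\ref{thm: main}.

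\section{Reduced cohomology and $\ell^2$-Betti numbers}\label{sec: continuous}

Throughout, $G$ is a unimodular lcsc group with Haar measure $\mu$ and with a metric $d$ as above. We write $B(x,r)$ for open balls, $B(r)=B(e,r)$, and $V(r)=\mu(B(x,r))$. For $r>0$ this volume is positive, finite and independent of $x$.

In all our complexes an $n$-cochain is a function of $n+1$ variables, there are no non-zero cochains in negative degrees, and the differential is
\[\delta c(x_0,\dots,x_{n+1})=\sum_{i=0}^{n+1}(-1)^i c(x_0,\dots,\widehat{x_i},\dots,x_{n+1}).\]
\emph{Reduced cohomology} means cocycles modulo the closure of the coboundaries.

Let $G$ act on $L^2(G)$ by $(g\xi)(t)=\xi(g^{-1}t)$ and diagonally on $G^{n+1}$. Let $C^n(G)$ be the space of continuous equivariant maps $G^{n+1}\to L^2(G)$, with the topology of uniform convergence on compact sets. The reduced cohomology of $C^*(G)$ is denoted by $\Hred^*(G,L^2(G))$.

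The group von Neumann algebra $L(G)$ acts on $L^2(G)$ from the right, commuting with $G$, so $\Hred^n(G,L^2(G))$ is a right $L(G)$-module. The algebra has a faithful normal semifinite trace $\trace$. The \emph{dimension} of a right $L(G)$-module $M$ is the supremum of the traces of those finite-trace projections $p\in M_k(L(G))$, $k\ge1$, for which $pL(G)^k$ embeds in $M$~\cite[Appendix~B]{petersen}.

\begin{defn}
For $n\ge 0$ put $\betti^n(G)=\dim\Hred^n(G,L^2(G))$.
\end{defn}

This is the definition used in~\cite{ss}. Non-reduced cohomology has the same dimension~\cite[Theorem~A]{kpv}, but we shall not need that.

\begin{lem}\label{lem: reduced}
The number $\betti^n(G)$ is zero exactly when $\Hred^n(G,L^2(G))$ is zero.
\end{lem}

\begin{proof}
We have to show that a non-zero class $x=[\alpha]$ forces the dimension to be positive. Let $(q_i)$ be a maximal family of pairwise orthogonal non-zero projections in $L(G)$ with $xq_i=0$, and let $q=\sum q_i$. The finite subsums converge to $q$ strongly, hence uniformly on compact subsets of $L^2(G)$. So $\alpha q$ lies in the closure of the coboundaries. Thus $xq=0$, and $q\neq1$.

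Choose a non-zero projection $p\le1-q$ of finite trace. If $xa=0$ for some non-zero $a\in pL(G)$, then for small $\varepsilon>0$ the spectral projection $1_{[\varepsilon,\infty)}(aa^*)$ is non-zero, lies under $p$ and belongs to $aL(G)$. It annihilates $x$, contrary to maximality. Hence $a\mapsto xa$ embeds $pL(G)$, and $\betti^n(G)\ge\trace(p)>0$.
\end{proof}

\section{Coarse $\ell^2$-cohomology and smoothing}\label{sec: coarse}

We call $N\subset G$ a \emph{net} if distinct points of $N$ have distance at least $2$ and, for some $s$, the balls $B(v,s)$, $v\in N$, cover $G$. The unit balls around the points of a net are disjoint, so a ball of radius $r$ contains at most $V(r+1)/V(1)$ of these points. In particular, nets are countable.

\begin{defn}
Let $X$ be $G$ with its Haar measure, or a net in $G$ with the counting measure. Then $\CX^n(X)$ consists of the Borel functions $c\colon X^{n+1}\to\C$, modulo null functions, such that
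\[\|c\|_R^2=\int_{\diam\{x_0,\dots,x_n\}\le R}|c(x)|^2\,dx<\infty\qquad\text{for all }R>0.\]
It is topologised by these seminorms. The differential is well defined and continuous because balls of a given radius have uniformly bounded measure. The reduced cohomology of $\CX^*(X)$ is denoted by $\HX^*(X)$.
\end{defn}

\begin{thm}\label{thm: smoothing}
For every $n$ we have $\Hred^n(G,L^2(G))=0\iff\HX^n(G)=0$.
\end{thm}

\begin{proof}
We first place both complexes inside $\Lloc(G^{*+1},L^2(G))$, whose seminorms are given by $\rho_R(\alpha)^2=\int_{B(R)^{n+1}}\|\alpha(g)\|^2\,dg$. For a Borel function $c$ on $G^{n+1}$ set
\begin{equation}\label{eq: hat}
\hat c(g_0,\dots,g_n)(t)=c(t^{-1}g_0,\dots,t^{-1}g_n).
\end{equation}
By unimodularity we may replace $t^{-1}$ by $t$ when integrating over $t$, so
\[\rho_R(\hat c)^2=\int_G\int_{B(t,R)^{n+1}}|c(x)|^2\,dx\,dt
=\int_{G^{n+1}}|c(x)|^2\,\mu\Bigl(\bigcap_{i}B(x_i,R)\Bigr)\,dx.\]
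The intersection has measure at most $V(R)$. It is empty if $\diam x>2R$, and it contains $B(x_0,1)$ if $\diam x\le R-1$. Hence, for $R>1$,
\[V(1)\,\|c\|_{R-1}^2\le\rho_R(\hat c)^2\le V(R)\,\|c\|_{2R}^2.\]
Thus $c\mapsto\hat c$ identifies $\CX^*(G)$, with its topology, with a subcomplex of $\Lloc(G^{*+1},L^2(G))$ consisting of equivariant maps. This subcomplex contains $C^*(G)$. Indeed, given $\alpha\in C^n(G)$, choose a jointly Borel version of $\alpha(e,g_1,\dots,g_n)(t)$ and put
\[c(x_0,\dots,x_n)=\alpha(e,x_0^{-1}x_1,\dots,x_0^{-1}x_n)(x_0^{-1}).\]
Then $\hat c=\alpha$ almost everywhere, by equivariance. So we have a continuous inclusion $C^*(G)\subset\CX^*(G)$.

Next choose non-negative $\chi_k\in C_c(G)$ of integral $1$ with support in $B(1/k)$. For $\alpha\in\CX^n(G)$, viewed as an $L^2(G)$-valued map, let
\[S_k\alpha(g_0,\dots,g_n)=\int_{G^{n+1}}\alpha(h_0,\dots,h_n)\prod_{i=0}^n\chi_k(g_i^{-1}h_i)\,dh.\]
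This map is continuous and equivariant, and by Cauchy--Schwarz its norm on $B(R)^{n+1}$ is at most $\|\chi_k\|_2^{n+1}\rho_{R+1}(\alpha)$. As $\int\chi_k=1$, the operator $S_k$ commutes with $\delta$. So $S_k\colon\CX^*(G)\to C^*(G)$ is a continuous cochain map. It is convolution with an approximate identity of the group $G^{n+1}$. Therefore $S_k\alpha\to\alpha$ in $\Lloc$, and uniformly on compact sets if $\alpha$ is continuous.

Suppose that $\HX^n(G)=0$, and let $\alpha\in C^n(G)$ be a cocycle. Then $\alpha=\lim_j\delta b_j$ in $\CX^n(G)$, so $S_k\alpha=\lim_j\delta S_kb_j$ in $C^n(G)$. Letting $k\to\infty$ shows that $\alpha$ is a limit of coboundaries in $C^n(G)$.

Conversely, suppose that $\Hred^n(G,L^2(G))=0$, and let $\alpha\in\CX^n(G)$ be a cocycle. Each $S_k\alpha$ is a limit of coboundaries in $C^n(G)$, hence in $\CX^n(G)$. The same then holds for $\alpha=\lim_kS_k\alpha$.
\end{proof}

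\section{Nets and coarse invariance}\label{sec: invariance}

Fix a net $N\subset G$ with covering constant $s$, and enumerate it. Assigning each point of $G$ to the first of its nearest points in $N$ partitions $G$ into Borel \emph{cells} $U_v$ with
\[B(v,1)\subset U_v\subset B(v,s)\qquad(v\in N).\]
Let $m$ be the measure that equals $\mu/\mu(U_v)$ on $U_v$, so that each cell is a probability space. For $\bv=(v_0,\dots,v_n)\in N^{n+1}$ consider the \emph{box} $U_\bv=U_{v_0}\times\dots\times U_{v_n}$. Let $\|c\|_\bv$ be the norm of $c$ in $L^2(U_\bv,m^{n+1})$, and put
\[\sigma_R(c)^2=\sum_{\diam\bv\le R}\|c\|_\bv^2.\]
We have $V(1)\,m\le\mu\le V(s)\,m$, and $|\diam x-\diam\bv|\le2s$ for $x\in U_\bv$. So the seminorms $\sigma_R$ define the same space $\CX^n(G)$ with the same topology. In particular, $\CX^*(N)$ is the subcomplex of functions that are constant on every box.

For $F\subset N$ define $P_Fc$ on the box $U_\bv$ by integrating out, over $(U_{v_i},m)$, every variable $x_i$ with $v_i\in F$. Clearly
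\[\|P_Fc\|_\bv\le\|c\|_\bv\qquad\text{and}\qquad P_FP_{F'}=P_{F\cup F'}.\]
Also $P_F\delta=\delta P_F$, term by term, since integrating out a variable that does not occur has no effect. Thus $P_F$ is a continuous cochain map of $\CX^*(G)$.

\begin{lem}\label{lem: cone}
If $c\in\CX^n(G)$ is a cocycle and $w\in N$, then $z=c-P_{\{w\}}c$ is a coboundary.
\end{lem}

\begin{proof}
Form the cone
\[b(x_1,\dots,x_n)=\int_{U_w}z(y,x_1,\dots,x_n)\,dm(y).\]
If no $x_i$ lies in $U_w$, then $P_{\{w\}}$ merely replaces $c(\,\cdot\,,x_1,\dots,x_n)$ on $U_w$ by its mean, and so $b(x_1,\dots,x_n)=0$. (For $n=0$ this says that $b=0$.) Hence $b$ vanishes on a box $U_\bv$ unless $w$ is an entry of $\bv$. If it is an entry, then $(w,\bv)$ has the same diameter as $\bv$, and $\|b\|_\bv\le\|z\|_{(w,\bv)}$ by Cauchy--Schwarz. Summing gives $\sigma_R(b)\le\sigma_R(z)$, so $b\in\CX^{n-1}(G)$.

The equation $\delta z(y,x_0,\dots,x_n)=0$ reads
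\[z(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^iz(y,x_0,\dots,\widehat{x_i},\dots,x_n)\]
almost everywhere. Integrating over $y\in U_w$ yields $z=\delta b$.
\end{proof}

\begin{thm}\label{thm: net}
The inclusion $\CX^*(N)\subset\CX^*(G)$ induces an isomorphism $\HX^*(N)\cong\HX^*(G)$.
\end{thm}

\begin{proof}
The cochain map $P_N$ is a continuous retraction onto $\CX^*(N)$. It therefore suffices to show that $c-P_Nc$ is a limit of coboundaries for every cocycle $c\in\CX^n(G)$.

Let $F\subset N$ be finite. Applying Lemma~\ref{lem: cone} to the points of $F$ in turn shows that $c-P_Fc$ is a coboundary. Moreover, $P_Fc$ and $P_Nc$ agree on all boxes $U_\bv$ with $\bv\in F^{n+1}$, so
\[\sigma_R(P_Fc-P_Nc)^2\le4\sum_{\substack{\diam\bv\le R\\ \bv\notin F^{n+1}}}\|c\|_\bv^2.\]
The right-hand side is a tail of a convergent series and tends to $0$ as $F$ exhausts $N$. Hence $c-P_Fc\to c-P_Nc$.
\end{proof}

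\begin{proof}[Proof of Theorem~\ref{thm: main}]
By the definition of coarse equivalence there are maps $f\colon G\to H$ and $f'\colon H\to G$, a non-decreasing function $a_0\colon[0,\infty)\to[0,\infty)$ and $D>0$ with the following properties. Both maps send points at distance $t$ to points at distance at most $a_0(t)$, and both composites move points by at most $D$. With $a=a_0+2D$ we get
\begin{equation}\label{eq: control}
d(f(x),f(y))\le a\bigl(d(x,y)\bigr),\qquad d(x,y)\le a\bigl(d(f(x),f(y))\bigr).
\end{equation}

Fix $r>\max\{2,a(2)\}$, and let $N$ be maximal among the subsets of $G$ whose distinct points have distance at least $r$. By maximality, $N$ is a net with covering constant $r$. By the second inequality in~\eqref{eq: control}, distinct points of $N$ have images at distance greater than $2$. By the first, every point of $H$ is within $D+a(r)$ of $f(N)$. So $f$ maps $N$ bijectively onto a net $f(N)\subset H$.

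Pulling back along this bijection commutes with $\delta$, and~\eqref{eq: control} gives $\|f^*c\|_R\le\|c\|_{a(R)}$ and $\|c\|_R\le\|f^*c\|_{a(R)}$. The complexes $\CX^*(N)$ and $\CX^*(f(N))$ are therefore topologically isomorphic. Finally,
\begin{align*}
\betti^n(G)=0&\iff\Hred^n(G,L^2(G))=0&&\text{(Lemma~\ref{lem: reduced})}\\
&\iff\HX^n(G)=0&&\text{(Theorem~\ref{thm: smoothing})}\\
&\iff\HX^n(N)=0&&\text{(Theorem~\ref{thm: net})},
\end{align*}
and in the same way $\betti^n(H)=0\iff\HX^n(f(N))=0$.
\end{proof}

\begin{rem}
If neither group is discrete, even Lemma~\ref{lem: cone} and Theorem~\ref{thm: net} can be omitted. All cells are then atomless standard probability spaces, and any two such spaces admit a measure-preserving Borel isomorphism~\cite[Theorem~17.41]{kechris}. Choose one such map $U_v\to U_{f(v)}$ for each $v\in N$. Together they form a Borel bijection $G\to H$ that carries boxes to boxes and preserves the normalised measures. By~\eqref{eq: control} it induces a topological isomorphism of the complexes $\CX^*(H)$ and $\CX^*(G)$ themselves.
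\end{rem}

\begin{thebibliography}{99}

\bibitem{blanc} P.~Blanc, \emph{Sur la cohomologie continue des groupes localement compacts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 137--168.

\bibitem{br} M.~Bourdon and B.~R\'emy, \emph{Quasi-isometric invariance of continuous group $L^p$-cohomology, and first applications to vanishings}, Ann. H. Lebesgue \textbf{3} (2020), 1291--1326.

\bibitem{cdh} Y.~Cornulier and P.~de la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics 25, European Mathematical Society, 2016.

\bibitem{elek} G.~Elek, \emph{Coarse cohomology and $\ell_p$-cohomology}, $K$-Theory \textbf{13} (1998), 1--22.

\bibitem{gromov} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem{kanai} M.~Kanai, \emph{Rough isometries, and combinatorial approximations of geometries of non-compact Riemannian manifolds}, J. Math. Soc. Japan \textbf{37} (1985), 391--413.

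\bibitem{kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{ks} Ya.~Kopylov and E.~Sequeira, \emph{On asymptotic and continuous group Orlicz cohomology}, arXiv:2209.12861.

\bibitem{kpv} D.~Kyed, H.~D.~Petersen and S.~Vaes, \emph{$L^2$-Betti numbers of locally compact groups and their cross section equivalence relations}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4917--4956.

\bibitem{li} X.~Li, \emph{Dynamic characterizations of quasi-isometry and applications to cohomology}, Algebr. Geom. Topol. \textbf{18} (2018), 3477--3535.

\bibitem{moss} M.~Mimura, N.~Ozawa, H.~Sako and Y.~Suzuki, \emph{Group approximation in Cayley topology and coarse geometry, III: Geometric property (T)}, Algebr. Geom. Topol. \textbf{15} (2015), 1067--1091.

\bibitem{pansu} P.~Pansu, \emph{Cohomologie $L^p$: invariance sous quasiisom\'etries}, preprint, 1995, revised 2004.

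\bibitem{petersen} H.~D.~Petersen, \emph{$L^2$-Betti numbers of locally compact groups}, Ph.D. thesis, University of Copenhagen, 2012, arXiv:1104.3294.

\bibitem{sauer} R.~Sauer, \emph{$L^2$-Betti numbers of discrete measured groupoids}, Internat. J. Algebra Comput. \textbf{15} (2005), 1169--1188.

\bibitem{ss} R.~Sauer and M.~Schr\"odl, \emph{Vanishing of $\ell^2$-Betti numbers of locally compact groups as an invariant of coarse equivalence}, Fund. Math. \textbf{243} (2018), 301--311.

\bibitem{struble} R.~A.~Struble, \emph{Metrics in locally compact groups}, Compositio Math. \textbf{28} (1974), 217--222.

\end{thebibliography}

\end{document}
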